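\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\X}{\mathfrak X}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\sch}[2]{[\![#1,#2]\!]}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GCor}{\mathsf{GC}_2^{or}}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial Poisson algebras without deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a quadratic Poisson bracket on a polynomial algebra in countably many variables, over any field of characteristic zero, which has no deformation quantization. It cannot be quantized even to the fourth order. The obstruction is the value of the Kontsevich--Shoikhet cocycle of the oriented graph complex. It follows that the Hochschild complex of this polynomial algebra is not formal. We also construct, over any field of positive characteristic, a polynomial Poisson bracket in six variables without a quantization. Thus Kontsevich's existence theorem needs both finite dimension and characteristic zero.
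\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Quantization of Poisson brackets and oriented graphs}
A \emph{quantization} of a Poisson algebra $A$ over a field $\K$ is an associative $\K[[\hbar]]$-algebra $\cA$, complete in the $\hbar$-adic topology and without $\hbar$-torsion, with an isomorphism $\cA/\hbar\cA\cong A$ under which $\hbar^{-1}(fg-gf)$ induces the Poisson bracket. A \emph{quantization of order $n$} is defined in the same way, with $\cA$ a free module over $\K[\hbar]/(\hbar^{n+1})$.

Kontsevich \cite{Ko} proved that in characteristic zero every Poisson bracket on $\K[y_1,\dots,y_n]$ has a quantization. The quadratic case goes back to a question of Drinfeld \cite{Dr}. Some smoothness assumption is needed, as the non-reduced examples of Mathieu \cite{Ma} show. This leaves the following problem: \emph{does every Poisson bracket on a polynomial algebra have a quantization?}

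Kontsevich's formula involves graphs with closed directed paths. These are traces, and they diverge when there are infinitely many variables. Penkava and Vanhaecke \cite{PV} gave a formula without traces which quantizes any polynomial Poisson algebra to order three, and showed that it does not always extend to order four. Shoikhet \cite{Sh} described the deformation of the Schouten bracket which appears in infinite dimensions. Dito \cite{Di} and Willwacher \cite{Wi1} proved that no universal formula without closed paths exists. Merkulov and Willwacher \cite{MW} identified the deformation complex of the properad of odd Lie bialgebras, whose homotopy representations are Poisson structures, with the oriented graph complex $\GCor$, up to one rescaling class. By \cite{Wi2} the group $H^1(\GCor)$ is spanned by a single class $\Upsilon_4$, the Kontsevich--Shoikhet class. See \cite{Mo} for an overview of such universal obstructions.

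All these negative results concern formulas which apply to every bracket at once. They do not produce a bracket which cannot be quantized. For an individual bracket one may use corrections which come from no universal formula, and in finitely many variables the value of $\Upsilon_4$ is always a coboundary. We know of no earlier example of a Poisson bracket on a polynomial algebra, in any characteristic, which has no quantization. The purpose of this paper is to give such examples.

\subsection{Main Theorems}
The examples are written down in \S3 and the Theorems are proven in \S4. The deformed product is not assumed to be graded or to be given by bidifferential operators.

\subsubsection{\bf Theorem}\label{thm:zero}
{\em Let $\K$ have characteristic zero. There is a Poisson bracket on $\K[y_1,y_2,\dots]$, with all $\{y_i,y_j\}$ homogeneous quadratic polynomials, which has no quantization of order four. If linear terms are also allowed, there is an example which is generated by nine elements as a Poisson algebra.}

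\medskip

By \cite{PV}, order four is the lowest at which this can happen.

\subsubsection{\bf Theorem}\label{thm:p}
{\em Let $\K$ be any field of characteristic $p>0$. There is a Poisson bracket on $\K[y_1,\dots,y_6]$ which has no quantization. If $\K$ has at least $p^3$ elements, five variables suffice.}

\subsection{Some applications}
The following statements are deduced in \S\ref{sec:appl}. In both of them $\K$ has characteristic zero.

\subsubsection{\bf Corollary}\label{cor:formal}
{\em The dg Lie algebra of Hochschild cochains of $\K[y_1,y_2,\dots]$ is not formal.}

\medskip

This excludes all $L_\infty$ quasi-isomorphisms, and not only those given by graphs as in \cite{Sh,Wi2}.

\subsubsection{\bf Corollary}\label{cor:class}
{\em The value of $\Upsilon_4$ on either bracket of Theorem \ref{thm:zero} is a non-zero class in the third Poisson cohomology.}

\subsection{The method}
We recall from \cite{MW} that oriented graphs, with legs attached in all possible ways, govern the universal deformations of Poisson structures in any dimension. So $\Upsilon_4$ is the obstruction to look at. By \cite[Remark 4.1.3]{MW} the same complex governs the deformations of the Poisson operad. Our example has a parallel in that setting. The Poisson operad deforms non-trivially into the associative operad, and an operad is visible in the derivations of its free algebras.

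We take a free Poisson algebra and two commuting derivations of it, and we make these derivations Hamiltonian by adding variables. We also make a copy of $\mathfrak{gl}_2$ Hamiltonian. Then any correction can be replaced by an invariant one, and invariant corrections are so few that they can be listed. We derive the obstruction equation directly, so Theorem \ref{thm:zero} does not depend on the cohomology computations of \cite{MW,Wi2}. The difficulty of lifting vector fields to a free associative algebra is familiar from Kapranov's noncommutative thickenings \cite{Ka}.

The proof of Theorem \ref{thm:p} uses the same device of a Hamiltonian grading. The obstruction there comes from $p$-th powers, whose role in quantization is known from the work of Bezrukavnikov and Kaledin \cite{BK}.

\subsection{Some notation}
The symmetric algebra of a vector space $L$ is $S(L)=\bigoplus_k S^kL$. The symbol $\sum_{cyc}$ stands for the sum over the cyclic permutations of three arguments. A \emph{Casimir} is an element whose Poisson bracket with every element is zero. Except in \S\ref{sec:exp} and \S\ref{sec:proofp}, the field $\K$ has characteristic zero.

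\section{\bf Oriented graphs and the fourth order obstruction}

\subsection{Polyvector fields}
Let $L$ be a vector space with basis $(y_i)$, of any dimension, and let $A=S(L)$. We write $\partial_i=\partial/\partial y_i$. A \emph{$k$-vector} is a skew-symmetric map $A^{\otimes k}\to A$ which is a derivation in each argument. The $k$-vectors form the space
\[
\X^k=\Hom(\wedge^kL,A).
\]
We choose the sign of the Schouten bracket so that for bivectors
\begin{equation}\label{eq:schouten}
\sch PQ(f,g,h)=\sum_{cyc}\big(P(f,Q(g,h))+Q(f,P(g,h))\big).
\end{equation}
A Poisson bracket $\pi=\{\ ,\ \}$ gives the differential $d=\sch\pi{\ }$ on $\X^\bullet$. By the Cartan formula, a Hamiltonian vector field $\{f,\ \}$ acts on $(\X^\bullet,d)$ by a null-homotopic map. The homotopy is $P\mapsto \pm P(f,\dots)$. All of this applies equally after inverting one of the variables.

\subsection{The Kontsevich--Shoikhet cocycle}\label{sec:KS}
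An \emph{oriented graph} is a directed graph without closed directed paths. Such a graph is evaluated on a bivector $\pi$ as follows (cf.\ \cite[\S3.3]{MW}). One places a copy of $\pi$ at each vertex. An edge $i\to j$ means that an index of the $i$-th copy differentiates the coefficients of the $j$-th copy. The remaining indices are legs, to which the arguments are attached in all possible ways. Since there are no closed paths, every sum that occurs is finite.

The class $\Upsilon_4$ is represented by a cocycle $\Ga'+2\Ga+\Ga''$, see \cite{Wi2} and \cite[\S4.3]{MW}. The graphs have four vertices and the edges
\[
\Ga:\ 1\to2,\ 1\to3,\ 2\to3,\ 2\to4,\ 3\to4,
\qquad
\Ga':\ 1\to2,\ 1\to3,\ 1\to4,\ 2\to3,\ 2\to4,
\]
and $\Ga''$ is $\Ga'$ with all edges reversed. Reversing the edges of $\Ga$ gives $\Ga$ again. We normalize the value of $\Ga$ by the formula
\begin{equation}\label{eq:Gamma}
\Ga(\pi)(\ell_1,\ell_2,\ell_3)=\sum_{cyc}\ \sum_{l,m,n,r}
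\partial_n\partial_r\{\ell_2,\ell_3\}\cdot\partial_l\partial_m\{\ell_1,y_r\}\cdot\{y_l,\{y_m,y_n\}\},
\qquad \ell_i\in L.
\end{equation}
The graph $\Ga'$ has a vertex with three outgoing edges, so it vanishes on bivectors. The graph $\Ga''$ has a vertex with three incoming edges, so it vanishes if the coefficients of $\pi$ are at most quadratic. For such $\pi$ the value of $\Upsilon_4$ is therefore a non-zero multiple of $\Ga(\pi)$.

\subsection{The obstruction}
For brackets which are at most quadratic, the role of this graph can be established by a short computation.

\subsubsection{\bf Proposition}\label{prop:obstruction}
{\em Let $\pi$ be a Poisson bracket on $A=S(L)$ with $\{L,L\}\subset L\oplus S^2L$. If $\pi$ has a quantization of order four, then there are bivectors $\pi_1,\pi_2$ with}
\begin{equation}\label{eq:obstruction}
d\pi_1=0,\qquad d\pi_2+\tfrac12\sch{\pi_1}{\pi_1}+\tfrac1{12}\Ga(\pi)=0 .
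\end{equation}

\begin{proof}
Let $\cA$ be a quantization of order four. Put $R=\K[\hbar]/(\hbar^3)$ and $\cA'=\cA/\hbar^3\cA$. The formulas
\[
f\circ g=\tfrac12(fg+gf),\qquad [f,g]_\hbar=\hbar^{-1}(fg-gf)
\]
define operations on $\cA'$. The second one is a derivation of the first in each argument. It satisfies the Jacobi identity on $\cA'$, because $\hbar^2$ times this identity holds in $\cA$, that is, modulo $\hbar^5$. Expanding the products gives
\begin{equation}\label{eq:LL}
f\circ(g\circ h)-g\circ(f\circ h)=\tfrac{\hbar^2}4\,[[f,g]_\hbar,h]_\hbar .
\end{equation}
This is the Livernet--Loday form of associativity, see \cite{MR}.

Choose a linear lift $\ell\mapsto\hat\ell$ of $L$ to $\cA'$. Let $\sigma:A\otimes R\to\cA'$ be the $R$-linear symmetrization map, defined by $\sigma(\ell^k)=\hat\ell^{\,k}$. It is an isomorphism, since it is one modulo $\hbar$. Define a bivector $\pi_\hbar=\pi+\hbar\pi_1+\hbar^2\pi_2$ by
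\[
\sigma\big(\pi_\hbar(\ell,\ell')\big)=[\hat\ell,\hat\ell']_\hbar,\qquad \ell,\ell'\in L.
\]

By \eqref{eq:LL} the product $\circ$ is associative modulo $\hbar^2$. Hence, modulo $\hbar^2$, the map $\sigma$ takes the product of $A$ to $\circ$, and so it takes $\pi_\hbar$ to $[\ ,\ ]_\hbar$. It follows that for $\ell\in L$ the identities
\begin{equation}\label{eq:easy}
\sigma(f)\circ\hat\ell=\sigma(f\ell),\qquad [\hat\ell,\sigma(f)]_\hbar=\sigma(\pi_\hbar(\ell,f))
\end{equation}
hold in $\cA'$ for all $f\in\hbar A\otimes R$. They also hold for $f\in L$, by the definitions.

It remains to treat $f\in S^2L$. We have $\sigma(y_ly_m)=\hat y_l\circ\hat y_m$ and $\sigma(y_ly_my_n)=\frac13\sum_{cyc}(\hat y_l\circ\hat y_m)\circ\hat y_n$. So \eqref{eq:LL} gives
\[
\sigma(y_ly_m)\circ\hat y_n=\sigma\Big(y_ly_my_n+\tfrac{\hbar^2}{12}\big(\{y_l,\{y_m,y_n\}\}+\{y_m,\{y_l,y_n\}\}\big)\Big).
\]
Write $f=\frac12\sum\partial_n\partial_rf\cdot y_ny_r$. The Leibniz rule gives $[\hat\ell,\sigma(f)]_\hbar=\sum\partial_n\partial_rf\cdot\sigma(\pi_\hbar(\ell,y_r))\circ\hat y_n$. Now $\pi_\hbar(\ell,y_r)$ is the sum of $\frac12\sum\partial_l\partial_m\{\ell,y_r\}\,y_ly_m$ and of terms to which \eqref{eq:easy} applies. Therefore
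\begin{equation}\label{eq:hard}
[\hat\ell,\sigma(f)]_\hbar=\sigma\Big(\pi_\hbar(\ell,f)+\tfrac{\hbar^2}{12}\sum\partial_n\partial_rf\cdot\partial_l\partial_m\{\ell,y_r\}\cdot\{y_l,\{y_m,y_n\}\}\Big).
\end{equation}

Apply \eqref{eq:easy} and \eqref{eq:hard} to $\ell=\ell_1$ and to the parts of $\pi_\hbar(\ell_2,\ell_3)$, and sum cyclically. The Jacobi identity for $[\ ,\ ]_\hbar$ becomes
\[
\tfrac12\sch{\pi_\hbar}{\pi_\hbar}+\tfrac{\hbar^2}{12}\Ga(\pi)=0\pmod{\hbar^3}.
\]
The coefficients of $\hbar$ and $\hbar^2$ are the two equations \eqref{eq:obstruction}.
\end{proof}

\section{\bf The examples}

\subsection{A Poisson algebra with nine generators}\label{sec:A}
Let $\fg$ be the free Lie algebra on $a,b,x$. Put $U=\K a\oplus\K b$ and $c=[a,b]$. With its linear bracket, $S(\fg)$ is the free Poisson algebra on $a,b,x$. Hence a polynomial vector field in the variables $a,b,x$ extends uniquely to a derivation of both the product and the bracket of $S(\fg)$, and this extension respects commutators.

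Let $\fk$ be the six-dimensional Lie algebra of vector fields spanned by $\fsl$, acting linearly on $U$, and by
\[
t=2a\partial_a+2b\partial_b+5x\partial_x,\qquad h_u=u\,x\,\partial_x\quad(u\in U).
\]
Its remaining relations are $[t,s]=0$, $[s,h_u]=h_{s(u)}$, $[t,h_u]=2h_u$ and $[h_a,h_b]=0$, where $s\in\fsl$.

Set $L=\fk\oplus\fg$ and $A=S(L)$. Define a bracket $\pi$ on $A$ by
\[
\{k,k'\}=[k,k'],\qquad \{k,g\}=k(g),\qquad \{g,g'\}=[g,g'],\qquad k,k'\in\fk,\ \ g,g'\in\fg.
\]
It satisfies the Jacobi identity because $\fk$ acts on $S(\fg)$ by Poisson derivations. The algebra $A$ is a polynomial algebra in countably many variables. As a Poisson algebra it is generated by $a,b,x$ and a basis of $\fk$.

The subalgebra $\fr=\fsl\oplus\K t\cong\mathfrak{gl}_2$ preserves $L$. Induction on the length of Lie words shows that $h_u(\fg)\subset S^2\fg$. Thus $\pi=\pi'+\pi''$ with $\pi'$ linear and $\pi''$ quadratic, and $\pi''$ consists of the brackets $\{h_u,g\}$. The ones we need are
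\begin{equation}\label{eq:brackets}
\begin{gathered}
\{h_u,v\}=0,\qquad \{h_u,x\}=ux\qquad(u,v\in U),\\
\{h_a,[b,x]\}=a\,[b,x]-cx,\qquad \{h_b,[a,x]\}=b\,[a,x]+cx .
\end{gathered}
\end{equation}

We call the eigenvalues of $\{t,\ \}$ \emph{weights}. They are non-negative integers, and each weight space $L_n$ of $L$ is finite-dimensional. The non-zero ones with $n\le7$ are
\[
L_0=\fr,\quad L_2=U\oplus\K h_a\oplus\K h_b,\quad L_4=\K c,\quad L_5=\K x,\quad L_6=[U,c],\quad L_7=[U,x].
\]

\subsection{A quadratic Poisson algebra}\label{sec:Az}
The Jacobi identity for $\pi$ splits according to polynomial degree. So $\pi_z=z\pi'+\pi''$ is a Poisson bracket on $A[z]=S(L\oplus\K z)$, where $z$ is a new Casimir variable. This bracket is homogeneous quadratic. Give $\K[z^{\pm1}]$ the zero bracket. Then $\ell\mapsto\ell/z$, $z\mapsto z$ defines an $\fr$-equivariant isomorphism of Poisson algebras
\begin{equation}\label{eq:rescale}
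(A,\pi)\otimes\K[z^{\pm1}]\ \longrightarrow\ (A[z^{\pm1}],\pi_z).
\end{equation}

\subsection{The value of the graph}
The trivector $\Ga(\pi)$ is $\fr$-invariant, since $\fr$ acts linearly on $L$ and preserves $\pi$. The brackets among $h_a,h_b,a$ vanish. For the triple $(h_a,h_b,x)$, formulas \eqref{eq:Gamma} and \eqref{eq:brackets} give
\[
\big([a,[x,b]]+[x,[a,b]]\big)-\big([b,[x,a]]+[x,[b,a]]\big)=-3[c,x].
\]
Hence
\begin{equation}\label{eq:values}
\tfrac1{12}\Ga(\pi)(h_a,h_b,a)=0,\qquad \tfrac1{12}\Ga(\pi)(h_a,h_b,x)=-\tfrac14[c,x].
\end{equation}
The same computation gives $\Ga(\pi_z)(h_a,h_b,a)=0$ and $\Ga(\pi_z)(h_a,h_b,x)=-3z^2[c,x]$. Also $\Ga(\pi_z)$ vanishes when one argument is the Casimir $z$. So the pull-back of $\frac1{12}\Ga(\pi_z)$ along \eqref{eq:rescale} is $\fr$-invariant and has the values \eqref{eq:values} as well.

\subsection{Positive characteristic}\label{sec:exp}
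Let $\K$ have characteristic $p>0$. For $\mu,\la_1,\dots,\la_m\in\K$ define a bracket on $\K[w,e,f,v_1,\dots,v_m]$ by
\begin{equation}\label{eq:charp}
\{w,e\}=\mu e,\qquad\{w,f\}=-\mu f,\qquad\{w,v_i\}=\la_iv_i,\qquad\{e,f\}=w^p,
\end{equation}
with all other brackets of generators equal to zero. The Jacobi identity holds because $w^p$ is a Casimir and the eigenvalues of $\{w,\ \}$ on $e$ and $f$ are opposite.

\section{\bf Proofs of the Main Theorems}

\subsection{The proof of Theorem \ref{thm:zero}}
Let $C$ be either $\K$ or $\K[z^{\pm1}]$. Let $A_C=A\otimes C$, where $A$ is the algebra of \S\ref{sec:A} and $C$ consists of Casimirs. Polyvector fields on $A[z]$ extend to $A[z^{\pm1}]$. In view of Proposition \ref{prop:obstruction}, \eqref{eq:rescale} and \eqref{eq:values}, the next Proposition shows that neither $(A,\pi)$ nor $(A[z],\pi_z)$ has a quantization of order four. This is Theorem \ref{thm:zero}.

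\subsubsection{\bf Proposition}\label{prop:nosolution}
{\em Let $\Theta$ be an $\fr$-invariant trivector on $A_C$ with $\Theta(h_a,h_b,a)=0$ and $\Theta(h_a,h_b,x)=-\frac14[c,x]$. Then there are no bivectors $\pi_1,\pi_2$ on $A_C$ satisfying}
\[
\mathrm{(I)}\quad d\pi_1=0,\qquad\qquad \mathrm{(II)}\quad d\pi_2+\tfrac12\sch{\pi_1}{\pi_1}+\Theta=0 .
\]

\begin{proof}
Suppose that a solution exists. If $C=\K$, ignore $z$ in what follows. Let $\fm\subset A_C$ be the ideal generated by $L$ and $z-1$. It contains every homogeneous element of positive weight, and the part of $\fm/\fm^2$ of weight $n>0$ is $L_n$.

\medskip\noindent\emph{Step 1: we may assume that $\pi_1,\pi_2$ are $\fr$-invariant and that $\pi_1(h_u,v)\in\fm^2$ for $u,v\in U$.}

The Schouten bracket of a cocycle and a coboundary is a coboundary. So we may change $\pi_1$ by any coboundary, and then restore (II) by changing $\pi_2$.

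Restrict polyvector fields to those tuples of generators whose total weight is at most $n$. All weights are non-negative, so $d$ descends to these restrictions. Each restriction is a space of linear maps from a finite-dimensional $\fr$-module to $A_C$. It is therefore a direct sum of finite-dimensional irreducible $\fr$-modules with integer weights. The complex $\X^\bullet$ is the inverse limit of these complexes.

Let $\Omega$ be the sum of $t^2$ and the Casimir element of $\fsl$, the latter normalized to have non-negative rational eigenvalues. Then $\Omega$ is invertible on every non-trivial irreducible summand. Passing to the limit, we get a decomposition of complexes
\[
\X^\bullet=(\X^\bullet)^{\fr}\oplus N^\bullet
\]
with $\Omega$ invertible on $N^\bullet$. But $\fr$ acts by Hamiltonian vector fields, so $\Omega$ is null-homotopic. Hence $N^\bullet$ is acyclic, and we may assume that $\pi_1$ is invariant.

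Now $\pi_1(h_u,v)$ has weight $4$. By $\fsl$-invariance its class modulo $\fm^2$ is $\nu[u,v]$ for some $\nu\in\K$. Let $\xi$ be the invariant vector field which sends $h_u$ to $u$ and kills $\fr$, $\fg$ and $z$. Then $d\xi(h_u,v)=\pm[u,v]$. Subtracting a multiple of $d\xi$ from $\pi_1$, we obtain $\nu=0$.

Finally, $\frac12\sch{\pi_1}{\pi_1}+\Theta$ is now invariant, so $\pi_2$ may be replaced by its invariant component.

\medskip\noindent\emph{Step 2: the linear terms.}

Let $P$ be one of $\pi,\pi_1,\pi_2$, and let $\ell\in L$ be homogeneous of positive weight. Since $P$ preserves weights, the derivation $P(\ell,\ )$ takes values in $\fm$. So it preserves every power $\fm^k$. Let $L_+=\bigoplus_{n>0}L_n$, and let $\bar P:\wedge^2L_+\to L_+$ be the reduction of $P$ modulo $\fm^2$. It follows that, on triples from $L_+$, the bracket $\sch PQ$ modulo $\fm^2$ is given by \eqref{eq:schouten} applied to $\bar P$ and $\bar Q$.

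The map $\bar\pi$ is the Lie bracket on $\fg$, and $\bar\pi(h_u,\ )=0$. By Step 1 and the list of weight spaces, there are $\mu_1,\mu_2,\la\in\K$ with
\[
\bar\pi_1(h_u,v)=0,\qquad \bar\pi_i(h_a,h_b)=\mu_i\,c,\qquad \bar\pi_1(h_u,x)=\la[u,x]\qquad(u,v\in U).
\]
The last formula uses that $L_7\cong U$ as an $\fsl$-module.

We evaluate (I) and (II) modulo $\fm^2$.
\begin{itemize}
\item On $(h_a,h_b,a)$, equation (I) reads $\mu_1[a,c]=0$. So $\mu_1=0$.
\item On the same triple, equation (II) then reads $\mu_2[a,c]=0$. So $\mu_2=0$.
\item On $(h_u,v,x)$ with $v\in U$, equation (I) gives $\bar\pi_1(h_u,[v,x])=\la[v,[u,x]]$.
\end{itemize}
Consequently, on $(h_a,h_b,x)$ the term $d\pi_2$ vanishes modulo $\fm^2$, and $\frac12\sch{\pi_1}{\pi_1}$ becomes
\[
\la\,\bar\pi_1(h_a,[b,x])-\la\,\bar\pi_1(h_b,[a,x])=\la^2\big([b,[a,x]]-[a,[b,x]]\big)=-\la^2[c,x].
\]
Since $[c,x]\neq0$, equation (II) gives
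\begin{equation}\label{eq:lambda}
\la^2=-\tfrac14 .
\end{equation}

\noindent\emph{Step 3: the quadratic terms.}

Let $\fn$ be the ideal generated by $\fm^3$, $L_2$, $\fsl$ and $z-1$. The monomials $t\,[a,c]$ and $cx$ do not lie in $\fn$. The bracket of $h_u$ with a generator of $\fm$ lies in $\K h_a+\K h_b+\fm^2$. Therefore
\begin{equation}\label{eq:hm2}
\{h_u,\fm^2\}\subset\fn .
\end{equation}

Put $\beta=\pi_1(h_a,h_b)$. It has weight $4$, and it lies in $\fm^2$ because $\mu_1=0$. So for some $\kappa\in\K$
\[
\beta=\kappa\,tc+\beta',\qquad \beta'\in L_2\cdot L_2+\fsl\cdot c+\K(z-1)c+\fm^3 .
\]
We have $\{a,\fsl\}\subset U$ and $\{x,\fsl\}=0$. Hence both $\{a,\beta'\}$ and $\{x,\beta'\}$ lie in $\fn$.

Equation (I) on $(h_a,h_b,a)$ is
\[
\{h_a,\pi_1(h_b,a)\}-\{h_b,\pi_1(h_a,a)\}+\{a,\beta\}=0 .
\]
The first two terms lie in $\fn$, by Step 1 and \eqref{eq:hm2}. The third is congruent to $\kappa\,t\,[a,c]$ modulo $\fn$. Thus $\kappa=0$, and so $\{x,\beta\}\in\fn$.

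Equation (I) on $(h_a,h_b,x)$ is
\[
\{h_a,\pi_1(h_b,x)\}-\{h_b,\pi_1(h_a,x)\}+\{x,\beta\}+\pi_1(h_a,bx)-\pi_1(h_b,ax)=0 .
\]
The term $\pi_1(h_a,bx)=\pi_1(h_a,b)\,x+b\,\pi_1(h_a,x)$ lies in $\fn$ by Step 1, and so does $\pi_1(h_b,ax)$. By \eqref{eq:hm2} and \eqref{eq:brackets}, the first two terms together are congruent modulo $\fn$ to
\[
\la\{h_a,[b,x]\}-\la\{h_b,[a,x]\}\equiv-2\la\,cx .
\]
Hence $\la=0$, which contradicts \eqref{eq:lambda}.
\end{proof}

\subsubsection{\bf Remark}
The proof sees only elements of small weight, but the example cannot be cut down to finitely many variables by discarding long Lie words. The derivation $h_u$ sends a long Lie word to a sum of products of shorter ones, so the long words do not generate a Poisson ideal. This is as it must be, by \cite{Ko}.

\subsection{The proof of Theorem \ref{thm:p}}\label{sec:proofp}
In this subsection $\K$ has characteristic $p>0$.

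\subsubsection{\bf Proposition}\label{prop:p}
{\em Suppose that $\la_1,\la_2$ are linearly independent over $\F_p$, and that $\mu$ is not in the $\F_p$-span of $\la_1,\dots,\la_m$. If $p>2$, suppose also that $\la_1,\dots,\la_m$ are linearly independent over $\F_p$. Then the bracket \eqref{eq:charp} has no quantization.}

\begin{proof}
Let $\cA$ be a quantization. Choose lifts $W$ of $w$ and $V_i$ of $v_i$, and put $D=\hbar^{-1}\ad W$.

\medskip\noindent\emph{Step 1: a grading.}
The derivation $D$ lifts $\{w,\ \}$. The latter is diagonal on monomials, with eigenvalues in the finite group $\Lambda=\F_p\mu+\sum_i\F_p\la_i$. Hence each $\cA/\hbar^n\cA$ is the direct sum of the generalized eigenspaces of $D$ with eigenvalues in $\Lambda$. Since $D$ is a derivation, in the limit we obtain a $\Lambda$-grading of the algebra $\cA$.

Apply a linear form $\Lambda\to\F_p$ which is $1$ on $\mu$ and $0$ on the $\la_i$. This gives a grading $\cA=\bigoplus_{j\in\F_p}\cA^j$. Modulo $\hbar$, the variables $e$ and $f$ have degrees $1$ and $-1$, and the others have degree $0$. Choose lifts $E\in\cA^1$ and $F\in\cA^{-1}$ of $e$ and $f$. Then $G=\hbar^{-1}[E,F]$ lies in $\cA^0$ and lifts $w^p$.

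Every monomial of non-zero degree is divisible by $e$ or by $f$. Successive approximation in $\hbar$ therefore gives
\begin{equation}\label{eq:nonzero}
\cA^j\subset\cA E+\cA F\qquad\text{for } j\neq0 .
\end{equation}

\noindent\emph{Step 2: a quotient.}
Let $I=\cA E+\cA F+\cA G$. We claim that $I$ is a two-sided ideal. If $y\in\cA^j$ with $j\ne0$, then $Iy\subset\cA y\subset I$ by \eqref{eq:nonzero}. Let $y\in\cA^0$. Then $Ey$ and $Fy$ lie in $I$ by \eqref{eq:nonzero}. Write $[E,y]=\hbar y_1$ and $[F,y]=\hbar y_2$, with $y_1\in\cA^1$ and $y_2\in\cA^{-1}$. The Jacobi identity gives
\[
[G,y]=[y_1,F]+[E,y_2].
\]
Each of the four products on the right ends in a factor of non-zero degree, so it lies in $I$. Thus $Gy\in I$, and the claim follows.

Next we show that $I\cap\hbar\cA=\hbar I$. The sequence $e,f,w^p$ is regular, so all its syzygies are combinations of the Koszul ones. Hence
\[
I\cap\hbar\cA\subset\hbar I+\cA[E,F]+\cA[E,G]+\cA[F,G].
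\]
Here $[E,F]=\hbar G$, while $[E,G]\in\hbar\cA^1$ and $[F,G]\in\hbar\cA^{-1}$. All three lie in $\hbar I$.

Therefore $\cB=\cA/I$ has no $\hbar$-torsion. Its reduction modulo $\hbar$ is
\[
B=\K[w,v_1,\dots,v_m]/(w^p),
\]
and $\hbar^{-1}[\ ,\ ]$ induces on $B$ the bracket with $\{w,v_i\}=\la_iv_i$ and $\{v_i,v_j\}=0$.

\medskip\noindent\emph{Step 3: $p$-th powers.}
We now work in $\cB$. In characteristic $p$ one has $\ad(y^p)=(\ad\,y)^p$. So $\ad(W^p)=\hbar^pD^p$. Likewise $[Q,\cB]\subset\hbar^p\cB$ for every $Q$ in the subalgebra $\mathcal Q$ generated by $\hbar$ and the $V_i^p$.

We claim that for $1\le k\le p-1$ one can write
\begin{equation}\label{eq:Wp}
W^p=\hbar Q_k+\hbar^kY_k,\qquad Q_k\in\mathcal Q,\quad Y_k\in\cB .
\end{equation}
For $k=1$ this holds with $Q_1=0$, because $w^p=0$ in $B$. Assume \eqref{eq:Wp} for some $k$, and let $y_k\in B$ be the class of $Y_k$. Taking commutators, we get
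\begin{equation}\label{eq:adY}
\hbar^k[Y_k,y]\equiv\hbar^pD^p(y)\pmod{\hbar^{p+1}\cB},\qquad y\in\cB .
\end{equation}
Suppose $k<p-1$, so that $p>2$. Then \eqref{eq:adY} shows that $y_k$ is a Casimir of $B$. From $0=\{y_k,v_1\}=\la_1v_1\,\partial_wy_k$ we see that $y_k$ does not involve $w$. From $\{w,y_k\}=0$ and the independence of the $\la_i$ we see that $y_k$ is a polynomial in the $v_i^p$. So $Y_k\in\mathcal Q+\hbar\cB$, which gives \eqref{eq:Wp} for $k+1$. This proves the claim.

For $k=p-1$, formula \eqref{eq:adY} says that $\{y_{p-1},\ \}=\{w,\ \}^p$ on $B$. Applied to $v_i$, this is
\[
\la_iv_i\,\partial_wy_{p-1}=\la_i^pv_i .
\]
The elements $v_1,v_2$ are not zero divisors in $B$, so $\la_1^{p-1}=\partial_wy_{p-1}=\la_2^{p-1}$. Hence $\la_1/\la_2\in\F_p$, a contradiction.
\end{proof}

If $\K$ has at least $p^3$ elements, it contains three elements $\mu,\la_1,\la_2$ which are linearly independent over $\F_p$. Proposition \ref{prop:p} with $m=2$ gives the example in five variables.

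For an arbitrary $\K$ we use a form of \eqref{eq:charp} with $m=3$ which is defined over $\F_p$. Keep $\{e,f\}=w^p$. Let $\{w,\ \}$ act on the span of $e,f$ by a traceless matrix $M_1$, and on the span of $v_1,v_2,v_3$ by a matrix $M_2$. The matrices have entries in $\F_p$ and are chosen as follows.
\begin{itemize}
\item Let $p>2$. Take $M_1$ with eigenvalues $\pm\mu$, where $\mu^2$ is a non-square in $\F_p$. Take $M_2$ with eigenvalues $\la_1,\la_2,\la_3$ forming a normal basis of $\F_{p^3}$. Then $\mu\notin\F_{p^3}$.
\item Let $p=2$. Take for $M_1$ the identity matrix, so that $\mu=1$. Take $M_2$ with characteristic polynomial $T^3+T+1$. Its eigenvalues span the plane of trace zero elements of $\F_8$, which does not contain $1$.
\end{itemize}
Over the finite extension $\K'=\K\cdot\F_{p^6}$ both matrices can be diagonalized, the first by a substitution of determinant one. The bracket then takes the form \eqref{eq:charp} and satisfies the hypotheses of Proposition \ref{prop:p}. A quantization over $\K$ would give one over $\K'$ by extension of scalars. This completes the proof of Theorem \ref{thm:p}. \hfill$\square$

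\subsection{Some applications}\label{sec:appl}
We return to characteristic zero.

\begin{proof}[Proof of Corollary \ref{cor:formal}]
For $A=S(L)$ with $L$ of any dimension, the Koszul resolution identifies the Hochschild cohomology of $A$ with $\X^\bullet$, and the Gerstenhaber bracket induces the Schouten bracket. Suppose that the Hochschild complex is formal. Then there is an $L_\infty$ morphism from $\X^\bullet[1]$ to it which induces the identity on cohomology. This morphism sends $\hbar\pi$ to a Maurer--Cartan element, that is, to an associative deformation of $A$. After rescaling $\hbar$, this deformation is a quantization of $\pi$. For the brackets of Theorem \ref{thm:zero} this is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The value of a graph cocycle on a Poisson bracket is a Poisson cocycle. By \S\ref{sec:KS}, the values of $\Upsilon_4$ on our two brackets are non-zero multiples of $\Ga(\pi)$ and $\Ga(\pi_z)$. If either were a coboundary, equations (I) and (II) of Proposition \ref{prop:nosolution} would have a solution with $\pi_1=0$.
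\end{proof}

\subsubsection{\bf Remark}
The obstruction of \S4.1 is read off at a point where the bracket vanishes. The argument does not decide whether every Poisson \emph{field} of characteristic zero has a quantization.

\end{document}
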